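\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Ex}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\al}{\alpha}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\Gc}[1]{\textup{(G$_{#1}$)}}
\DeclareMathOperator{\KdV}{KdV}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
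\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{KdV hierarchy on Widom spectra\\ without gap length conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $E$ be a regular Widom set for which the Direct Cauchy Theorem holds. We prove that stationary reflectionless potentials with spectrum $E$ evolve almost periodically, in their energy norms, under the $k$-th flow of the KdV hierarchy whenever the Green potential defining the Abelian integral of order $k$ converges. This condition is equivalent to $H^{k-2}$ regularity of the data in the mean, and it is sharp. No moment condition on the gap lengths and no entropy condition is required.
\end{abstract}

\section{Introduction}

Let $R_0=1$, and let $R_1(V),R_2(V),\dots$ be the differential polynomials without constant term determined by
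$R_{j+1}'=-\frac14R_j'''+VR_j'+\frac12V'R_j$.
Our subject is the initial value problem for the Korteweg--de Vries hierarchy,
\begin{equation}\label{kdv}
\partial_tu=\KdV_k(u):=-2\partial_xR_{k+1}(u),\qquad u(\cdot,0)=V,\qquad k\ge1.
\end{equation}
Thus $\KdV_1(u)=\frac14u'''-\frac32uu'$. The equation makes sense in distributions when $|u|^{k+1}+|u^{(k-1)}|^2$ is locally integrable. If $L_V=-\partial_x^2+V$ is ergodic and has thick absolutely continuous spectrum, this much regularity already gives almost periodicity.

\begin{theorem}\label{intro}
Let $V$ be an ergodic potential such that $L_V$ is bounded below, has homogeneous spectrum $E$, and is almost surely reflectionless on $E$. Assume that
\[
\Ex\bigl(|V|^{k+1}+|V^{(k-1)}|^2\bigr)<\infty .
\]
Then \eqref{kdv} has a global distributional solution $u$, stationary in $x$, which is a Bohr almost periodic function of $(x,t)$ with respect to the norm
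$(\Ex|u|^{k+1})^{1/(k+1)}+(\Ex|u^{(k-1)}|^2)^{1/2}$.
\end{theorem}

By Kotani theory \cite{Kot}, the reflectionless property follows from the vanishing of the Lyapunov exponent a.e.\ on $E$.

The closest earlier result is that of Eichinger, VandenBoom and Yuditskii \cite{EVY}. They obtain classical, uniformly almost periodic solutions under two further spectral hypotheses. One is the gap length condition
\begin{equation}\label{glc}
\int_{\R_+\setminus E}\dd\xi^{k+3/2}<\infty .
\end{equation}
The other is an entropy condition, which says that the critical values of the Martin function are summable. We remove both, and in Theorem \ref{main} we find the exact threshold for the existence of the flow. At this level of generality the isospectral potentials need not be bounded (Remark \ref{example}), so mean norms take the place of the uniform norm.

For periodic data, almost periodicity in time was proved by McKean and Trubowitz \cite{McT}, in $L^2$ by Bourgain \cite{Bou}, and in $H^{-1}$ by Kappeler and Topalov \cite{KT}. Kappeler and Molnar \cite{KM} showed that $L^2$ is the threshold for $k=2$, because below it the frequencies diverge. Infinite-gap almost periodic data were treated by Egorova \cite{Ego}, by Binder, Damanik, Goldstein and Luki\'c \cite{BDGL}, and by Luki\'c and Young \cite{LY}. In those works the gap lengths are summable, and a gap moment condition is also assumed in the recent theorem of Zhang \cite{Zha} on the NLS hierarchy. For spatial almost periodicity see \cite{SY95,SY97,VY,BLY,DLS}. Global existence for smooth non-decaying data is studied in \cite{KKZ,GWP}. Uniqueness of bounded solutions of KdV, and loss of almost periodicity for general bounded data, are due to Chapouto, Killip and Vi\c san \cite{CKV}.

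Our main new tool is a scale-invariant lower bound for the conserved energies, Theorem \ref{coercive}. It replaces the Sobolev embedding, which is not available for mean norms. We combine it with the truncation of combs introduced by Marchenko and Ostrovskii \cite{MO}. As in the work of Killip and Vi\c san \cite{KV}, rough potentials are handled through the diagonal Green function.

The rest of this section contains the definitions and the main theorem. Section 2 linearizes the flows by the Abel map, with no assumption on the gap lengths. Section 3 is devoted to the energies. In Section 4 we construct finite-gap approximations and pass to the limit.

\subsection{Widom domains, Abelian integrals and frequencies}

Let $E=[b_0,\infty)\setminus\bigcup_{j\ge1}(a_j,b_j)$ be unbounded, with infinitely many gaps and no isolated points. We normalize $b_0>0$. Adding a constant to $V$ changes $\KdV_k$ by a linear combination of lower flows, and all our arguments apply to such combinations. Let $G$ be the Green function of $\cS_+=\C\setminus E$. Our standing assumptions are the following.
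\begin{itemize}
\item[(R)] The domain $\cS_+$ is regular for the Dirichlet problem.
\item[(PW)] $\sum_j\max_{[a_j,b_j]}G(\cdot,-1)<\infty$.
\item[(DCT)] The Cauchy formula holds for every $F$ of Smirnov class in $\cS_+$ such that $\oint_E|F(\xi)|(1+\xi)^{-1}|\mathrm d\xi|<\infty$.
\end{itemize}
They hold if $E$ is homogeneous \cite{SY97}, that is, if $|E\cap(\xi-\delta,\xi+\delta)|\ge c\delta$ for some $c>0$ and all $\xi\in E$, $\delta>0$.

For $k\ge0$ consider the condition
\begin{equation}\tag{G$_k$}
\int_{\R_+\setminus E}G(\xi,-1)\dd\xi^{k+1/2}<\infty .
\end{equation}
As observed in \cite[Proposition 4.1]{EVY}, it allows one to define the imaginary part of the Abelian integral of order $k$,
\[
M^{(k)}(\la)=\Im\la^{k+1/2}+\frac1\pi\int_{\R_+\setminus E}G(\la,\xi)\dd\xi^{k+1/2},\qquad \Im\sqrt\la\ge0,
\]
which is harmonic in $\cS_+$. The function $M=M^{(0)}$ is the Martin function. Let $\omega_l(\la)$ be the harmonic measure of $E\cap[0,a_l]$ in $\cS_+$, extended continuously to $\C$. The \emph{frequencies} are
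\[
\eta^{(k)}_l=\int_0^\infty\omega_l(\xi)\dd\xi^{k+1/2},\qquad \eta^{(k)}=(\eta_l^{(k)})_{l\ge1},\qquad\eta=\eta^{(0)} .
\]
By \eqref{omega} below, each $\eta_l^{(k)}$ is finite if and only if \Gc{k} holds.

A \emph{divisor} is a sequence $D=\{(\la_j,\epsilon_j)\}$ with $\la_j\in[a_j,b_j]$ and $\epsilon_j=\pm1$, where the two signs are identified at the endpoints. The Abel map takes values in the compact group $\T=(\R/\pi\Z)^{\mathbb N}$ and is given by
\[
\cA_l(D)=\frac\pi2\sum_j\epsilon_j\bigl(\omega_l(a_j)-\omega_l(\la_j)\bigr).
\]
We quote two theorems of Sodin and Yuditskii \cite{SY97}; see also \cite{VY,BLY} for the setting of (DCT). They are stated for compact sets and carry over by the map $\la\mapsto-1/\la$.
\begin{itemize}
\item[(SY1)] $\cA$ is a homeomorphism of the space of divisors, with the product topology, onto $\T$.
\item[(SY2)] A Herglotz function that is meromorphic in $\cS_+$, real on $\R\setminus E$, and has at most one pole per gap lifts to a function of bounded type on the universal cover with no singular inner factor.
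\end{itemize}

\subsection{Reflectionless potentials and stationary families}

We allow real potentials $V\in H^{-1}_{\rm loc}(\R)$ for which $L_V$ is bounded below by a positive constant; see \cite{EGNT} for their Weyl theory. Let $\psi_\pm(x,\la)$ be the Weyl solutions and $g(x,\la)$ the diagonal of the resolvent kernel. The \emph{Miura variable}
\begin{equation}\label{miura}
w_V=\frac{\psi_+'(\cdot,0)}{\psi_+(\cdot,0)}=\frac{g'(\cdot,0)-1}{2g(\cdot,0)}\in L^2_{\rm loc}
\end{equation}
satisfies $V=w_V'+w_V^2$. The Weyl functions are $m_\pm=\pm(\psi_\pm'-w_V\psi_\pm)/\psi_\pm$ at $x=0$, and $g(0,\cdot)=-1/(m_++m_-)$.

Let $\cV(E)$ be the set of $V$ with spectrum $E$ that are reflectionless, meaning that $m_+(\xi+i0)=-\overline{m_-(\xi+i0)}$ for a.e.\ $\xi\in E$. The divisor $D$ of $V\in\cV(E)$ is defined as usual: $g(0,\cdot)$ is negative on $(a_j,\la_j)$ and positive on $(\la_j,b_j)$, and if $\la_j$ is interior then it is a pole of $m_{\epsilon_j}$. Put $\al(V)=\cA(D)$. By Proposition \ref{linear}, for each $\al\in\T$ there is at most one $V\in\cV(E)$ with $\al(V)=\al$. When it exists, we call it $V^\al$.

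Let $(\Omega,\mathbb P)$ be a standard probability space with a measurable measure-preserving flow $T_x$. We identify a function $f$ on $\Omega$ with the process $f(x)=f\circ T_x$. Derivatives are taken along the flow, and $\|\cdot\|_p$ is the norm of $L^p(\Omega)$. For an integer $n\ge0$ set
\[
\cW^n=\{w:\ \|w\|_{2n+2}+\|w^{(n)}\|_2<\infty\}.
\]
A \emph{stationary family} is a random potential $V$ with $V\circ T_x=V(\cdot+x)$. For an integer $s\ge-1$, let $\cX^s$ be the set of stationary families with $w_V\in\cW^{s+1}$, with the induced metric. For $s\ge0$ this means exactly that
\begin{equation}\label{Xs}
\|V\|_{s+2}+\|V^{(s)}\|_2<\infty,
\end{equation}
and convergence in $\cX^s$ implies convergence in this norm (Lemma \ref{classes}). For the translates of a periodic potential, \eqref{Xs} is the $H^s$ condition.

\subsection{The KdV hierarchy on the torus of characters}

\begin{theorem}[Main Theorem]\label{main}
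Assume \textup{(R), (PW), (DCT)}, and let $k\ge1$ and $s\ge-1$ be integers.
\begin{itemize}
\item[\textup{(a)}] If some stationary family in $\cV(E)$ belongs to $\cX^s$, then \Gc{s+2} holds. Conversely, under \Gc{s+2} there exist ergodic families in $\cV(E)$, and every stationary family in $\cV(E)$ belongs to $\cX^s$.
\end{itemize}
Now let $V\in\cX^s$ be a stationary family in $\cV(E)$, and let $\al=\al(V)$.
\begin{itemize}
\item[\textup{(b)}] For each $\beta\in\T$ the potential $V^{\al+\beta}$ exists almost surely, and $\beta\mapsto V^{\al+\beta}$ is a homeomorphism of $\T$ onto a subset of $\cX^s$. There are stationary finite-gap families $V_N$ on the same probability space with $V_N\to V$ in $\cX^s$, whose solutions $u_N$ of \eqref{kdv} satisfy \textup{(c)} and \textup{(d)}.
\item[\textup{(c)}] If \Gc{k} holds, as it does whenever $s\ge k-2$, then
\[
u_N(\cdot,t)\longrightarrow u(\cdot,t):=V^{\al-t\eta^{(k)}}\quad\text{in }\cX^s,\text{ locally uniformly in }t.
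\]
The map $(x,t)\mapsto u(\cdot+x,t)\in\cX^s$ is Bohr almost periodic. If $s\ge k-1$, then $u$ almost surely solves \eqref{kdv} in distributions.
\item[\textup{(d)}] If \Gc{k} fails, then no subsequence of $u_N(\cdot,t)$ converges, even in $\cX^{-1}$, on a set of times of positive measure. In particular, the finite-gap flow has no continuous extension to $V$.
\end{itemize}
\end{theorem}

Call a solution of \eqref{kdv} \emph{classical} if its $x$-derivatives up to order $2k+1$ are continuous and bounded on each strip $|t|\le T$. For such solutions there is a deterministic statement.

\begin{corollary}\label{det}
Assume \textup{(R), (PW), (DCT)}. Let $u$ be a classical solution with initial value $V\in\cV(E)$. Then \Gc{k} holds and $u(\cdot,t)=V^{\al(V)-t\eta^{(k)}}$. For $j\le2k$, each $\partial_x^ju(\cdot,t)$ is uniformly almost periodic in $x$, and $t\mapsto\partial_x^ju(\cdot,t)$ is Bohr almost periodic in the Besicovitch norm $\lim_{X\to\infty}\bigl(\frac1{2X}\int_{-X}^X|\cdot|^2\bigr)^{1/2}$.
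\end{corollary}

For $k=1$, a classical solution exists for every smooth $V$ with bounded derivatives \cite{GWP}.

\begin{remark}
Since $G(\cdot,-1)$ is bounded on $\R_+$, condition \eqref{glc} implies \Gc{k+1}. More generally, suppose only that $\sum(b_j-a_j)<\infty$. Then $V^\al$ exists for every $\al$, and $V^\al(0)=b_0+\sum(a_j+b_j-2\la_j)$ is continuous on $\T$ \cite{SY95,EVY}. Hence the solution in (c) is uniformly almost periodic in $(x,t)$. Moreover, \Gc{2} holds by (a). For $k=1$ the equation therefore holds for Haar-almost every $\al$, and by continuity for every $\al$. By \cite{CKV} this is the only bounded solution.
\end{remark}

\begin{remark}\label{example}
The gaps may fill half of the half-line. The set
\[
E=\bigcup_{n\ge1}\ \bigcup_{0\le i<2^n}\bigl[n+2^{-n}i,\ n+2^{-n}(i+\tfrac12)\bigr]
\]
is homogeneous, so $G(\xi,-1)\le C\operatorname{dist}(\xi,E)^c$ on $\R_+$, and every \Gc{k} holds. All gap length conditions fail, and by \eqref{height} so does the entropy condition. By \eqref{recover}, a divisor with $\la_j=a_j$ for all large $j$ corresponds to no potential. Such divisors are dense. It follows from Lemma \ref{closed} that $V^\al(0)$ is not essentially bounded on $\T$. So one cannot ask in general for a continuous function on the whole torus, as in \cite{EVY}.
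\end{remark}

\begin{remark}
At the endpoint $s=k-2$ we obtain $u$ only as a limit of finite-gap solutions. We prove uniqueness only among classical solutions.
\end{remark}

\begin{proof}[Proof of Theorem \ref{intro}]
Add a constant to $V$ so that $b_0>0$. Homogeneity gives (R), (PW) and (DCT), and $V\in\cX^{k-1}$ by Lemma \ref{classes}. Apply Theorem \ref{main}(c) with $s=k-1$.
\end{proof}

\section{Preliminaries from potential theory and spectral theory}

\subsection{Harmonic functions vanishing on $E$}

By a \emph{sector} we mean a set $\{\delta\le\arg\la\le2\pi-\delta\}$ with $\delta>0$. We use the Phragm\'en--Lindel\"of principle in the following form: a subharmonic function of polynomial growth in $\C$ that is bounded above in every sector is constant.

By a \emph{Green potential} we mean $P=\int G(\cdot,\xi)\dd\nu(\xi)\not\equiv\infty$, where $\nu$ is a positive measure on $\R_+\setminus E$. In each half-plane $P$ is the Poisson integral of its values on $\R\setminus E$, so its nontangential limits vanish a.e.\ on $E$. The function $\mu\mapsto G(\mu^2,\xi)$ is positive and harmonic in $\C_+$, and bounded near infinity. Hence $G(-\ka^2,\xi)/\ka$ decreases to zero as $\ka\to\infty$. By dominated convergence and Harnack's inequality,
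\begin{equation}\label{small}
P(\la)=o(|\la|^{1/2})\quad\text{in every sector.}
\end{equation}
Recall that a positive harmonic function is quasi-bounded if it is an increasing limit of bounded harmonic functions.

\begin{lemma}\label{vanish}
Let $H$ be harmonic in $\cS_+$, with nontangential limits zero a.e.\ on both sides of $E$. Suppose that $|H|\le C(1+|\la|)^C+q+P$, where $q\ge0$ is a quasi-bounded harmonic function and $P$ is a Green potential. Then $H$ extends continuously by zero to $E$ and has polynomial growth.
\end{lemma}

\begin{proof}
Subtract from $q$ a bounded harmonic function, and from $P$ the potential of a measure with compact support in $\cS_+$. In this way we get superharmonic functions $S_n\ge0$ on $\cS_+$ that decrease to zero off $\R$, such that the subharmonic functions $U_n=(|H|-S_n)_+$ are bounded on bounded sets.

Under (PW), harmonic measure is absolutely continuous, and the two sides of $E$ form a measurable fundamental set on the boundary of the universal cover \cite{Pom76}. The boundary values of $U_n$ therefore vanish a.e.\ with respect to harmonic measure. By (R), $U_n$ tends to zero at each point of $E$, so it is subharmonic in $\C$.

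Letting $n\to\infty$, we bound $|H(\la)|$ by the mean of $|H|$ over the unit disc centered at $\la$. These means grow at most polynomially, because $q$ and $P$ are positive and harmonic in both half-planes. Thus $H$ is bounded on bounded sets, and the argument used for $U_n$ applies to $|H|$.
\end{proof}

In particular, the lemma applies to $M^{(k)}$ under \Gc{k}.

Let $\cC_l$ be the circle with diameter $[-\frac12,c]$, where $c\in(a_l,b_l)$. For $\xi\in\R_+\setminus E$, the outward flux of $G(\cdot,\xi)$ through $\cC_l$ is $2\pi(\omega_l(\xi)-\one_{\xi<c})$. The flux of $\Im\la^{k+1/2}$ is $2c^{k+1/2}$. Hence
\begin{equation}\label{flux}
\text{the flux of $M^{(k)}$ through $\cC_l$ equals }2\eta_l^{(k)} .
\end{equation}
The maximum principle gives
\begin{equation}\label{omega}
|\omega_l-\one_{\operatorname{int}\cC_l}|\le C_l\,G(\cdot,-1)\ \text{ in }\C,\qquad \omega_l\ge c_l\,G(\cdot,-1)\ \text{ on }\R_+,
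\end{equation}
where $c_l>0$ and $1/C_l$ is the minimum of $G(\cdot,-1)$ on $\cC_l$. The first bound also holds with $M$ in place of $G(\cdot,-1)$.

\begin{lemma}\label{compare}
Under \Gc{0}, we have $G(\xi,-1)\asymp M(\xi)/(1+\xi)$ for $\xi\ge0$. The constants depend only on an upper bound for $M(-1)$.
\end{lemma}

\begin{proof}
Let $\xi\notin E$. Let $S$ be the square with center $\xi$, sides parallel to the axes, and half-side $\rho=(1+\xi)/4$, and put $\xi^*=\xi+i\rho$. Let $U$ be either $M$ or $G(\cdot,-1)$. It is symmetric and subharmonic in $3S$, and positive and harmonic in the upper half of $3S$. So its mean over $2S$ is at most $CU(\xi^*)$, and therefore $U\le CU(\xi^*)$ on $\partial S$. On the horizontal sides, $U\ge cU(\xi^*)$ by Harnack's inequality.

Let $\varpi$ be the harmonic measure of the horizontal sides in $S\setminus E$, seen from $\xi$. Benedicks' lemma \cite[Lemma 7]{Ben} states that the harmonic measure of all of $\partial S$ is at most $2\varpi$. Hence $U(\xi)\asymp\varpi U(\xi^*)$, and it remains to compare the two functions at $\xi^*$.

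For $\ka\ge1$ we have $\ka\le M(-\ka^2)\le\ka M(-1)$, so $M(\xi^*)\asymp(1+\xi)^{1/2}$. For $\mu\in\C_+$, the function $G(\mu^2,-1)$ is the sum of $\log|\frac{\mu+i}{\mu-i}|$ and the Poisson integral of a nonnegative function with integral $2\pi(M(-1)-1)$. So $G(\xi^*,-1)\asymp(1+\xi)^{-1/2}$.
\end{proof}

Under \Gc{0}, define a measure on $\R_+$ by $\mathrm d\sigma_E(\mu)=\frac2\pi M(\mu^2)\dd\mu$. The Poisson formula and Lemma \ref{compare} give, for $n\ge0$,
\begin{equation}\label{sigmaE}
M(-\ka^2)=\ka+\int\frac{\ka\dd\sigma_E(\mu)}{\mu^2+\ka^2},\qquad\qquad
\text{\Gc{n+1}}\iff\int\mu^{2n}\dd\sigma_E<\infty .
\end{equation}

\subsection{Weyl functions and linearization of the flows}

For any real $w\in L^2_{\rm loc}$, the operator with potential $w'+w^2$ is nonnegative and in the limit point case at both ends \cite{EGNT}. Its Weyl and Green functions therefore depend continuously on $w\in L^2_{\rm loc}$, locally uniformly in $x$ and in $\la\in\C\setminus\R_+$. The rescaled functions $|\ka|^{-1}w(x+\cdot/|\ka|)$ tend to zero in $L^2_{\rm loc}$. Consequently
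\begin{equation}\label{gasym}
2\ka g(x,-\ka^2)\to1\quad\text{as $-\ka^2\to\infty$ in a sector},\quad\Re\ka>0,
\end{equation}
locally uniformly in $x$.

If $V\in\cV(E)$ has divisor $D$, then $\Xi_D=\frac1\pi\arg g(0,\cdot+i0)$ equals $\frac12$ on $E$, equals $1$ on $\bigcup(a_j,\la_j)$, and vanishes elsewhere. By the exponential Herglotz representation,
\begin{equation}\label{recover}
\log g(0,0)=\ell_\ka(D)+\log\bigl(2\ka g(0,-\ka^2)\bigr),\qquad
\ell_\ka(D):=\int\frac{\ka^2\,\Xi_D(\xi)}{\xi(\xi+\ka^2)}\dd\xi-\log2\ka .
\end{equation}
In particular, $\ell_\ka(D)\to\log g(0,0)$ as $\ka\to\infty$.

\begin{lemma}\label{closed}
Let $V_i\in\cV(E_i)$. Suppose that $\min E_i$ and the endpoints of the $j$-th gap of $E_i$ converge to those of $E$ for each $j$, and that $\one_{E_i}\to\one_E$ in $L^1_{\rm loc}$. Suppose also that $w_{V_i}\to w$ in $L^2_{\rm loc}$ and that the divisors of $V_i$ converge coordinatewise to $D$. Then $V=w'+w^2$ lies in $\cV(E)$, has divisor $D$, and satisfies $w_V=w$.
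\end{lemma}

\begin{proof}
The Weyl functions converge. So the spectrum of $L_V$ is contained in $E$, and the relation $m_+(0)=0$, which says that $w=w_V$, passes to the limit.

The reflectionless property is equivalent to the statement that the Herglotz functions $-1/(m_++m_-)$ and $(m_++c)(m_--c)/(m_++m_-)$, $c\in\R$, have argument $\pi/2$ a.e.\ on $E$. Arguments of convergent Herglotz functions converge weakly. Hence $V\in\cV(E)$, with the stated points $\la_j$. If $\la_j$ is interior, then $m_{-\epsilon_j}$ is a limit of Herglotz functions analytic near $\la_j$, which identifies the sign.
\end{proof}

\begin{proposition}\label{linear}
Let $V\in\cV(E)$.
\begin{itemize}
\item[\textup{(i)}] Condition \Gc{0} holds, $\al(V(\cdot+x))=\al(V)+x\eta$, and $V$ is determined by $\al(V)$. For every stationary family in $\cV(E)$ and every $\la<0$,
\begin{equation}\label{lyap}
\Ex\frac1{2g(0,\la)}=M(\la).
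\end{equation}
\item[\textup{(ii)}] If \Gc{k} holds and $u$ is a classical solution of \eqref{kdv}, then $u(\cdot,t)=V^{\al(V)-t\eta^{(k)}}$.
\end{itemize}
\end{proposition}

\begin{proof}
We compare $V_0=V$ with $V_1=u(\cdot+x,t)$ and mark their spectral data by superscripts $0$ and $1$. In case (i) we take $t=0$, $x>0$ and $V_1=V(\cdot+x)$, and terms containing $t$ are omitted.

\emph{Step 1: the transfer matrix.} Equation \eqref{kdv} is the compatibility condition of
\[
L_u\psi=\la\psi,\qquad\partial_t\psi=-A\psi'+\tfrac12A'\psi,\qquad A=\sum_{j=0}^kR_j(u)\la^{k-j}.
\]
Let $\cT(\la)$ be the transfer matrix from $(0,0)$ to $(x,t)$. It is entire and real on $\R$, it has determinant one, and $\log\|\cT\|$ grows at most polynomially. The time equation has bounded coefficients, so it takes Weyl solutions to Weyl solutions; this argument goes back to \cite{Ryb}, see also \cite{LY}. Thus
\[
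\cT\binom1{\pm m_\pm^0}=\Lambda_\pm\binom1{\pm m_\pm^1}
\]
for some scalar functions $\Lambda_\pm$. It follows that $V_1\in\cV(E)$, that $|\Lambda_+|=|\Lambda_-|$ a.e.\ on $E$, and that
\begin{equation}\label{Lambda}
\Lambda_\pm=\cT_{11}\pm\cT_{12}m^0_\pm,\qquad\Lambda_\pm^{-1}=\cT_{22}\mp\cT_{12}m_\pm^1,\qquad\Lambda_+\Lambda_-=g^1/g^0 .
\end{equation}
We have $\mathrm d\log(\psi_-/\psi_+)=(\mathrm dx-A\,\mathrm dt)/g$. We apply \eqref{gasym} and, in case (ii), the standard expansion $2\ka g=\sum_{j\le k}R_j\la^{-j}+o(|\la|^{-k})$, $\la=-\ka^2$, which is uniform on strips. This gives, in every sector,
\begin{equation}\label{asym}
\tfrac12\log|\Lambda_-/\Lambda_+|=x\Im\la^{1/2}-t\Im\la^{k+1/2}+o(|\la|^{1/2}).
\end{equation}

\emph{Step 2: the harmonic part.} Put $B^i=\sum_j\epsilon_j^iG(\cdot,\la_j^i)$, which converges by (PW), and
\[
H=\tfrac12\log|\Lambda_-/\Lambda_+|-\tfrac12(B^1-B^0).
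\]
Since $\Lambda_\pm=\psi_\pm(x,t)/\psi_\pm(0,0)$, the logarithmic singularities cancel, and $H$ is harmonic in $\cS_+$. By (SY2), each $\log^+|m_\pm^i|$ is at most a quasi-bounded harmonic function plus a Green potential. By \eqref{Lambda} and Lemma \ref{vanish}, $H$ vanishes continuously on $E$ and has polynomial growth. By \eqref{small}, it has the asymptotics \eqref{asym}.

In case (i), the Phragm\'en--Lindel\"of principle applied to $(-H)_+$ gives $H\ge0$. The Herglotz representation in the variable $\sqrt\la$ then gives $H\ge x\Im\sqrt\la$. So $H-x\Im\sqrt\la$ is a nonnegative superharmonic function in $\cS_+$, with Riesz measure $\frac x\pi\mathrm d\sqrt\xi$. The potential of this measure must converge, and this is \Gc{0}.

In both cases we may now apply the same principle to $(|H-xM+tM^{(k)}|-\varepsilon M)_+$, for any $\varepsilon>0$. It yields
\begin{equation}\label{Hid}
H=xM-tM^{(k)} .
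\end{equation}
For $t=0$ and $\la<0$ this reads $\int_0^x\mathrm dy/(2g(y,\la))=xM+\frac12(B^1-B^0)$. By (PW), $|B^i(\la)|$ is bounded independently of the divisor. Taking expectations gives \eqref{lyap}.

\emph{Step 3: the periods.} By \eqref{Lambda}, identity \eqref{Hid} can be written as
\[
-\log|\Lambda_+|=xM-tM^{(k)}+\tfrac12(B^1-\log|g^1|)-\tfrac12(B^0-\log|g^0|).
\]
Take fluxes through $\cC_l$, with $c\ne\la_l^0,\la_l^1$. The left side contributes an element of $2\pi\Z$. The flux of $\frac12B$ is $-2\cA_l(D)+\pi\epsilon_l\one_{\la_l>c}$. The winding number of $g$ along $\cC_l$ is odd exactly when $g(c)<0$, that is, when $\la_l>c$. So the flux of $\frac12(B-\log|g|)$ is $-2\cA_l(D)$ modulo $2\pi$. Together with \eqref{flux}, this gives
\[
\al(V_1)=\al(V_0)+x\eta-t\eta^{(k)} .
\]

Finally, by (SY1), $\al(V)$ determines the divisors of all translates of $V$. These determine $g(\cdot,0)$ by \eqref{recover}, and hence $V$ by \eqref{miura}.
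\end{proof}

\section{Conserved energies of stationary potentials}

\subsection{Trace formulas}

Let $\cW_b$ be the space of real functions on $\Omega$ that are smooth along the flow and bounded together with each derivative. Truncation followed by mollification shows that it is dense in $\cW^n$. Starting from $\Ex|f'|^r=-(r-1)\Ex f|f'|^{r-2}f''$, H\"older's inequality and induction give the Gagliardo--Nirenberg inequalities
\begin{equation}\label{GN}
\|f^{(j)}\|_{r}\le C\|f\|_p^{1-j/n}\|f^{(n)}\|_2^{j/n},\qquad\frac1r=\frac{1-j/n}p+\frac j{2n},\quad2\le p<\infty,\quad 0\le j\le n.
\end{equation}
Assign to $w^{(j)}$ the weight $j+1$. By \eqref{GN}, a monomial in $w,\dots,w^{(n)}$ of weight $d\le2n+2$ is a continuous map from $\cW^n$ to $L^{(2n+2)/d}$.

\begin{lemma}\label{classes}
For $s\ge0$, a stationary family belongs to $\cX^s$ if and only if \eqref{Xs} holds. Convergence in $\cX^s$ implies convergence in the norm \eqref{Xs}.
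\end{lemma}

\begin{proof}
In view of the remark on monomials, we need only show that \eqref{Xs} implies $w=w_V\in\cW^{s+1}$. Let $\Phi=\min(|w|,a)^{2s+2}$. The function $w'\Phi=(V-w^2)\Phi$ is the derivative of a stationary process and has an integrable upper bound. By the ergodic theorem its mean is zero. Hence
\[
\Ex w^2\Phi=\Ex V\Phi\le\|V\|_{s+2}(\Ex w^2\Phi)^{(s+1)/(s+2)} .
\]
Letting $a\to\infty$ gives $w\in L^{2s+4}$. By \eqref{GN} and induction, $w^{(j+1)}=V^{(j)}-(w^2)^{(j)}$ lies in $L^{(2s+4)/(j+2)}$ for $j\le s$.
\end{proof}

Now let $w\in\cW_b$ be arbitrary, and consider the potential $w'+w^2$ at the energy $-\ka^2<0$. Each of the equations
\begin{equation}\label{ric}
r_\pm'=\pm2\ka\sinh r_\pm-2w
\end{equation}
has a unique bounded solution, and it lies in $\cW_b$. Direct substitution shows that
\[
\frac{\psi_\pm'}{\psi_\pm}=w\mp\ka e^{r_\pm},\qquad\frac1g=\ka(e^{r_+}+e^{r_-}).
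\]
Multiply \eqref{ric} by $\sinh r_\pm$ and take expectations. Do the same for the difference of two such equations, multiplied by the difference of their solutions. This gives
\begin{equation}\label{ricest}
\ka\|\sinh r_\pm\|_2\le\|w\|_2,\qquad\ka\|r_\pm(w)-r_\pm(\tilde w)\|_2\le\|w-\tilde w\|_2 .
\end{equation}

The averaged Lyapunov exponent is positive and harmonic in $\C\setminus\R_+$. Its value at $-\ka^2$ therefore has the form
\begin{equation}\label{gamma}
\gamma_\ka(w)=\Ex\frac1{2g}=\ka+\int_{[0,\infty)}\frac{\ka\dd\sigma_w(\mu)}{\mu^2+\ka^2},\qquad\sigma_w\ge0 .
\end{equation}
Its first variation with respect to the potential is $\delta\gamma_\ka=\Ex(g\,\delta V)$; see \cite{JM}. Indeed, $y=\psi_+'/\psi_+$ satisfies $\gamma_\ka=-\Ex y$, $\delta y'+2y\,\delta y=\delta V$ and $2yg-g'=-1$. In particular $\Ex(2\ka g)=\partial_\ka\gamma_\ka\le\gamma_\ka/\ka$. Since $\log^2z\le z+z^{-1}-2$, we obtain
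\begin{equation}\label{logg}
\|\log(2\ka g)\|_2^2\le2(\gamma_\ka/\ka-1)\le2\sigma_w(\R_+)/\ka^2 .
\end{equation}

Comparing \eqref{gamma} with the asymptotic expansion of the Riccati equation gives the classical trace formulas
\begin{equation}\label{trace}
\int\mu^{2n}\dd\sigma_w=\cH_n(w):=2^{-2n-1}\|w^{(n)}\|_2^2+\Ex\,\Pi_n(w,\dots,w^{(n-1)}).
\end{equation}
Here $\Pi_0=0$, and $\Pi_n$ is a linear combination of monomials of weight $2n+2$ and degree at least three. In such a monomial a derivative of order $\ge n$ can occur only linearly, and it has been removed by integration by parts. The functional $\cH_n$ is continuous on $\cW^n$.

\begin{lemma}\label{fatou}
If $V$ is a stationary family in $\cV(E)$ with $w_V\in\cW^n$, then $\int\mu^{2n}\dd\sigma_E\le\cH_n(w_V)$.
\end{lemma}

\begin{proof}
Choose $w_i\in\cW_b$ converging to $w_V$ in $\cW^n$, and almost surely in $L^2_{\rm loc}$. Then $1/g_i\to1/g$ almost surely, and this sequence is bounded in $L^2$ by \eqref{ricest}. So $\gamma_\ka(w_i)\to M(-\ka^2)$ by \eqref{lyap}. By \eqref{sigmaE} and \eqref{gamma}, $\sigma_{w_i}\to\sigma_E$ vaguely. Now apply \eqref{trace} and Fatou's lemma.
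\end{proof}

\subsection{Coercivity}

All terms of $\cH_n$ scale in the same way, and the terms of $\Pi_n$ need not be positive. They cannot be absorbed by means of lower energies, because the mean norm of $w$ does not control its local norms. We use instead the positivity of $\sigma_w$ for \emph{all} $w$.

\begin{theorem}\label{coercive}
For $n\ge0$, $w\in\cW_b$ and $a>0$,
\begin{gather}
\Ex\bigl(|w|^{2n+2};\ |w|>2^{n+3}a\bigr)\le C_n\int\mu^{2n}\min(1,\mu^2/a^2)\dd\sigma_w,\label{tail}\\
\|w\|_{2n+2}^{2n+2}+\|w^{(n)}\|_2^2\le C_n\cH_n(w).\label{coer}
\end{gather}
Moreover, for $x\in\R$ and $\ka>0$,
\begin{equation}\label{equi}
\|w(x)-w(0)\|_2\le4\Bigl(\int\min(1,\mu^2/\ka^2)\dd\sigma_w\Bigr)^{1/2}+2\ka|x|\,\|w\|_2 .
\end{equation}
\end{theorem}

Inequality \eqref{coer} is a continuous relative of the higher-order Szeg\H o theorems with one critical point; see \cite{Luk,Pia}. The integration over level sets below is modeled on the proof of the Sobolev inequality in \cite{CX}.

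\begin{proof}
For $\zeta\ge0$ put $J_\zeta(w)=\int(1+\zeta\mu^2)^{-1}\dd\sigma_w$. Then $J_0=\frac12\|w\|_2^2$, and its $L^2$ gradient is $f_0=w$. For $\zeta=\ka^{-2}$ we have $J_\zeta=\ka(\gamma_\ka-\ka)$. A variation $\phi$ of $w$ gives $\delta V=\phi'+2w\phi$, so the gradient of $J_\zeta$ is
\[
f_\zeta=\ka(2wg-g')=\ka\tanh\frac{r_+-r_-}2\in\cW_b .
\]
By \eqref{ric} and \eqref{ricest},
\begin{equation}\label{fz}
|f_\zeta|\le\ka,\qquad\|f_\zeta'\|_2\le2\ka\|w\|_2,\qquad\|f_\zeta(w)-f_\zeta(\tilde w)\|_2\le\|w-\tilde w\|_2 .
\end{equation}

Fix $\zeta=\ka^{-2}$ and an integer $p\ge1$, and take the $p$-th difference
\[
F(w)=\sum_{j=0}^p(-1)^j\binom pjJ_{j\zeta}(w)=\int\frac{p!\,(\zeta\mu^2)^p}{\prod_{j=1}^p(1+j\zeta\mu^2)}\dd\sigma_w(\mu).
\]
This functional is nonnegative on $\cW_b$, and by \eqref{fz} its gradient is $2^p$-Lipschitz in $L^2$. Therefore
\[
0\le F\bigl(w-2^{-p}\nabla F(w)\bigr)\le F(w)-2^{-p-1}\|\nabla F(w)\|_2^2 .
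\]
It follows that
\begin{equation}\label{grad}
\|\nabla F(w)\|_2^2\le2^{p+1}p!\int\min(1,\mu/\ka)^{2p}\dd\sigma_w .
\end{equation}
For $p=1$ we have $\nabla F=w-f_\zeta$, so \eqref{grad} and \eqref{fz} give \eqref{equi}.

For every $p$, the first bound in \eqref{fz} gives $|\nabla F(w)-w|\le2^p\ka$ pointwise. Hence
\[
\Ex(|w|-2^p\ka)_+^2\le2^{p+1}p!\int\min(1,\mu/\ka)^{2p}\dd\sigma_w .
\]
Take $p=n+1$. If $n=0$, the choice $\ka=a$ gives \eqref{tail}. If $n\ge1$, multiply by $\ka^{2n-1}$ and integrate over $\ka>a$. The right side is then bounded by that of \eqref{tail}. On the left, if $|w|>2^{n+3}a$, the range $2^{-n-3}|w|<\ka<2^{-n-2}|w|$ contributes at least $c_n|w|^{2n+2}$. This proves \eqref{tail}.

Letting $a\to0$, we get $\|w\|_{2n+2}^{2n+2}\le C_n\cH_n(w)$. Each monomial of $\Pi_n$ carries at most $2n-1$ derivatives in total. So \eqref{GN} and Young's inequality give
\[
|\Ex\,\Pi_n|\le2^{-2n-2}\|w^{(n)}\|_2^2+C_n\|w\|_{2n+2}^{2n+2},
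\]
and \eqref{coer} follows from \eqref{trace}.
\end{proof}

\section{Comb approximations and the KdV hierarchy}

\subsection{Finite-gap sets with the same spatial frequencies}

Assume \Gc{1}, so that $Q=\sigma_E(\R_+)<\infty$. The function
\begin{equation}\label{theta}
\theta(\mu)=\mu+\frac1\pi\int_\R\frac{M(\tau^2)}{\tau-\mu}\dd\tau
\end{equation}
is continuous in the closed upper half-plane and satisfies $\Im\theta(\mu)=M(\mu^2)$. It maps $\C_+$ conformally onto a comb $\C_+\setminus K$; see \cite{EY}. By \eqref{flux}, $K$ consists of a vertical slit at $0$ and vertical slits at $\pm\eta_j$ of heights $h_j=\max_{[a_j,b_j]}M$. The mean value inequality for the subharmonic function $M(\mu^2)$ shows that all heights are at most $1+2Q$. Since $M$ is continuous, the heights tend to zero along any bounded sequence of distinct slits.

Let $K_N$ consist of the central slit and the slits with $j\le N$. Let $\theta_N$ be the conformal map of $\C_+$ onto $\C_+\setminus K_N$ with $\theta_N(\mu)=\mu+O(1/\mu)$. Then $M_N(\mu^2)=\Im\theta_N(\mu)$ is the Martin function of a set $E_N\subset(0,\infty)$ with $N$ bounded gaps. Its spatial frequencies are exactly $\eta_1,\dots,\eta_N$. Objects associated with $E_N$ carry the subscript $N$.

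\begin{lemma}\label{comb}
The sets $E_N$ have the following properties.
\begin{itemize}
\item[\textup{(i)}] $\sigma_{E_N}(\R_+)\le Q$. There is $R_0$ such that $\sigma_{E_N}([4R,\infty))\le2\sigma_E([R,\infty))$ for all $N$ and $R\ge R_0$.
\item[\textup{(ii)}] $M_N\to M$ locally uniformly in $\C$. The points $\min E_N$ and the endpoints of each gap converge, and $\one_{E_N}\to\one_E$ in $L^1_{\rm loc}$.
\item[\textup{(iii)}] Let $N_i\to\infty$ and $\al_i\to\al$ in $\T$. Let $D_i$ be the divisor on $E_{N_i}$ whose Abel image consists of the first $N_i$ coordinates of $\al_i$. Then $D_i\to\cA^{-1}(\al)$ coordinatewise.
\item[\textup{(iv)}] $\eta^{(k)}_{l,N}\to\eta_l^{(k)}\in(0,\infty]$ for all $k,l\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $K'\subset K$ be a union of slits. Let $U$ be the bounded function on $\C_+$ that is harmonic off $K'$, equals $\Im z$ on $K'$, and vanishes on $\R$. It is superharmonic and satisfies $U\le\Im z$. Put $Q(K')=\lim_{y\to\infty}yU(iy)$. Since $U\circ\theta$ is harmonic and $U\circ\theta_N$ is superharmonic, the Poisson formula shows that the limit exists and that
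\begin{equation}\label{cap}
\frac1\pi\int_\R U(\theta_N(\tau))\dd\tau\le Q(K')=\frac1\pi\int_\R U(\theta(\tau))\dd\tau\le Q .
\end{equation}
Taking $K'=K$ gives $\sigma_{E_N}(\R_+)\le Q$.

The functions $M_N(\tau^2)$ are thus bounded in $L^1\cap L^\infty$. By \eqref{theta} for $E_N$, the functions $\theta_N(\tau)-\tau$ are bounded in $L^2(\R)$. Since $\Re\theta_N$ is nondecreasing on $\R$, this implies
\begin{equation}\label{near}
|\theta_N(\tau)-\tau|\le C\qquad(\tau\in\R),
\end{equation}
with $C$ independent of $N$. The same bound holds for $\theta$.

The function $U$ is the potential of a measure on $K'$ with respect to the Green function of $\C_+$. That Green function is at most $2\Im z\Im z'/|z-z'|^2$, with asymptotic equality as $z\to i\infty$. Hence $U(z)\le Q(K')\Im z/\operatorname{dist}(z,K')^2$. Let $K'$ consist of the slits with $|\Re z|\ge3R$. Splitting the last integral in \eqref{cap} gives
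\[
Q(K')\le\frac1\pi\int_{|\Re\theta|\ge2R}M(\tau^2)\dd\tau+\frac{Q\,Q(K')}{R^2}.
\]
For large $R$ we absorb the last term and use \eqref{near} to get $Q(K')\le2\sigma_E([R,\infty))$. The first inequality in \eqref{cap}, together with \eqref{near}, gives $\sigma_{E_N}([4R,\infty))\le Q(K')$.

(ii) By Carath\'eodory's kernel theorem, $\theta_N\to\theta$ in $\C_+$. The spherical diameters of the slits tend to zero, so the complements of the combs are uniformly locally connected. In this situation the convergence is uniform on the closed half-plane in the spherical metric \cite[Corollary 2.4]{Pom92}. This gives the convergence of $M_N$ and of the endpoints.

By Lemma \ref{compare}, which is uniform in $N$, and by \eqref{near},
\begin{equation}\label{widom}
\max_{[a_{j,N},b_{j,N}]}G_N(\cdot,-1)\asymp\frac{h_j}{1+\eta_j^2}\asymp\max_{[a_j,b_j]}G(\cdot,-1).
\end{equation}
These numbers are summable by (PW). The maximum principle shows that $M_N(\mu^2)$ dominates $\bigl|\Im\sqrt{(\mu-\sqrt{a_{j,N}})(\mu-\sqrt{b_{j,N}})}\bigr|$. This gives the inequality of \cite{MO},
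\begin{equation}\label{height}
\sqrt{b_{j,N}}-\sqrt{a_{j,N}}\le2h_j .
\end{equation}
So within any bounded interval, the total length of the gaps of $E_N$ with $j>J$ tends to zero as $J\to\infty$, uniformly in $N$. Hence $\one_{E_N}\to\one_E$ in $L^1_{\rm loc}$.

(iii) For large $N$, the first bound in \eqref{omega} and its version with $M_N$ hold with constants independent of $N$. By (ii) and a normal family argument, $\omega_{l,N}\to\omega_l$ locally uniformly in $\C$. By \eqref{widom}, the series defining the Abel maps have a common summable majorant. So every coordinatewise limit point $D$ of the $D_i$ satisfies $\cA(D)=\al$, and (SY1) applies.

(iv) If \Gc{k} fails, use Fatou's lemma. If it holds, then \eqref{omega} and Lemma \ref{compare} give, for large $R$,
\[
\int_{R^2}^\infty\omega_{l,N}\dd\xi^{k+1/2}\le C\int_R^\infty\mu^{2k-2}\dd\sigma_{E_N}.
\]
By (i) and \eqref{sigmaE}, the right side tends to zero as $R\to\infty$, uniformly in $N$.
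\end{proof}

\subsection{Convergence of the finite-gap potentials}

We recall from finite-gap theory \cite{GH} that every divisor on $E_N$ belongs to a smooth potential with bounded derivatives, and that \eqref{kdv} has a classical solution for such data. Let $V_N^\al\in\cV(E_N)$ be the potential determined by the first $N$ coordinates of $\al\in\T$. By Proposition \ref{linear} for $E_N$, its translates are $V_N^{\al+x\eta}$, and its evolution is $V_N^{\al-t\eta_N^{(k)}}$. Here $\eta_N^{(k)}$ is extended by zeros.

\begin{proposition}\label{conv}
Assume \Gc{n+1} with $n\ge0$. Let $\al:\Omega\to\T$ be measurable, with $\al\circ T_x=\al+x\eta$. Then for every $\beta\in\T$ the potential $V^{\al+\beta}$ exists almost surely and defines an element of $\cX^{n-1}$. This element depends continuously on $\beta$, and $V_N^{\al+\beta}\to V^{\al+\beta}$ in $\cX^{n-1}$, uniformly in $\beta$.
\end{proposition}

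\begin{proof}
Let $N_i\to\infty$ and $\beta_i\to\beta$. Since $\T$ is compact, it suffices to prove that $V_{N_i}^{\al+\beta_i}\to V^{\al+\beta}$ for all such sequences. Denote the Miura variables, Green functions and divisors of these families by $w_i$, $g_i$ and $D_i$.

The families are stationary because the spatial frequencies have been kept. Thus $w_i\in\cW_b$, and $\sigma_{w_i}=\sigma_{E_{N_i}}$ by \eqref{lyap}. By Lemma \ref{comb}(i),(ii) and \eqref{sigmaE},
\begin{equation}\label{tight}
\|w_i\|_2^2\le2Q,\qquad\lim_{R\to\infty}\sup_i\int_R^\infty\mu^{2n}\dd\sigma_{w_i}=0,\qquad\cH_n(w_i)\to\int\mu^{2n}\dd\sigma_E .
\end{equation}

\emph{Step 1: the Green functions converge.} Put $v_i=\log g_i(\cdot,0)$. By Lemma \ref{comb}(ii),(iii), the functions $\Xi_{D_i}$ converge in $L^1_{\rm loc}$ at every point of $\Omega$. Hence $\ell_\ka(D_i)$ converges boundedly for each $\ka$. By \eqref{recover} and \eqref{logg}, $\|v_i-\ell_\ka(D_i)\|_2\le\sqrt{2Q}/\ka$. So $v_i$ converges in $L^2$.

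\emph{Step 2: the Miura variables converge.} By \eqref{miura}, $2w_i=v_i'-e^{-v_i}$, and therefore $4\|w_i\|_2^2=\|v_i'\|_2^2+\|e^{-v_i}\|_2^2$. Thus $e^{-v_i}$ is bounded in $L^2$ and converges in $L^1$. For each $h>0$, the averages
\[
\frac1h\int_0^hw_i(x)\dd x=\frac{v_i(h)-v_i(0)}{2h}-\frac1{2h}\int_0^he^{-v_i(x)}\dd x
\]
then converge in $L^1$. By \eqref{equi} and \eqref{tight}, these averages approximate $w_i$ as $h\to0$, uniformly in $i$. So $w_i$ converges in $L^1$ to some $w$. By \eqref{tail} and \eqref{tight}, the functions $|w_i|^{2n+2}$ are uniformly integrable. Hence $w_i\to w$ in $L^{2n+2}$.

Along a subsequence, $w_i\to w$ in $L^2_{\rm loc}(\R)$ almost surely. Lemmas \ref{closed} and \ref{comb} show that $V^{\al+\beta}$ exists almost surely and that $w$ is its Miura variable.

\emph{Step 3: the derivatives converge.} Let $n\ge1$. By \eqref{coer}, $w_i^{(n)}$ is bounded in $L^2$. So $w\in\cW^n$, and $w_i^{(n)}\to w^{(n)}$ weakly. By \eqref{GN}, $w_i^{(j)}\to w^{(j)}$ in $L^{(2n+2)/(j+1)}$ for $j<n$. Consequently $\Ex\,\Pi_n(w_i)\to\Ex\,\Pi_n(w)$. By \eqref{tight} and Lemma \ref{fatou},
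\[
\lim\cH_n(w_i)=\int\mu^{2n}\dd\sigma_E\le\cH_n(w).
\]
Hence $\limsup\|w_i^{(n)}\|_2\le\|w^{(n)}\|_2$, and the convergence of $w_i^{(n)}$ is strong.
\end{proof}

\subsection{The KdV hierarchy}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Suppose that a stationary family in $\cV(E)$ belongs to $\cX^s$. Proposition \ref{linear} gives \Gc{0}. Lemma \ref{fatou} with $n=s+1$, together with \eqref{sigmaE}, then gives \Gc{s+2}.

Conversely, assume \Gc{s+2}. For a given stationary family $V$, apply Proposition \ref{conv} with $\al=\al(V)$ and $\beta=0$; it shows that $V\in\cX^s$. To obtain ergodic families, let $\T_\eta$ be the closure of $\R\eta$ in $\T$. Apply the same proposition on any coset of $\T_\eta$, with its Haar measure and the flow $\al\mapsto\al+x\eta$.

(b) Take $V_N=V_N^\al$ and apply Proposition \ref{conv}. The map $\beta\mapsto V^{\al+\beta}$ is injective because $\al(V^{\al+\beta})=\al+\beta$. It is continuous on a compact space, so it is a homeomorphism onto its image.

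(c) We have $u_N(\cdot,t)=V_N^{\al-t\eta_N^{(k)}}$. By Lemma \ref{comb}(iv), $t\eta_N^{(k)}\to t\eta^{(k)}$ in $\T$, locally uniformly in $t$. Proposition \ref{conv} now gives the stated convergence. The function $u(\cdot+x,t)=V^{\al+x\eta-t\eta^{(k)}}$ is a continuous function on a compact group, evaluated along a homomorphism from $\R^2$. It is therefore Bohr almost periodic.

Let $s\ge k-1$, and assign to $u^{(j)}$ the weight $j+2$. Then $R_{k+1}(u)$ has weight $2k+2$. In each of its monomials, a derivative of order $\ge k$ occurs at most linearly. Repeated integration by parts therefore writes $R_{k+1}(u)$ as a sum of $x$-derivatives of monomials in $u,\dots,u^{(k-1)}$, each of weight at most $2k+2$. These monomials are continuous maps from $\cX^{k-1}$ to $L^1(\Omega)$. By stationarity and Fubini's theorem, along a subsequence the monomials in $u_N$ converge almost surely in $L^1_{\rm loc}(\R^2)$ to those in $u$. Hence $u$ solves \eqref{kdv} in distributions.

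(d) Suppose that a subsequence of $u_N(\cdot,t)$ converges in $\cX^{-1}$ for all $t$ in a set $Z$ of positive measure. By the uniform convergence in Proposition \ref{conv}, $V^{\al-t\eta_N^{(k)}}$ converges along the same subsequence. By (b), so does $t\eta_N^{(k)}$ in $\T$. Thus $\exp(2it\eta^{(k)}_{1,N})$ converges pointwise on $Z$ to a function of modulus one. But $\eta_{1,N}^{(k)}\to\infty$ by Lemma \ref{comb}(iv), and this contradicts the Riemann--Lebesgue lemma.
\end{proof}

\begin{proof}[Proof of Corollary \ref{det}]
Let $W\in\cV(E)$ have $2k+1$ bounded derivatives. Then $w_W$ and $w_W'$ are bounded, by the Riccati equation. The closure of the translates of $W$ in $C^{2k}_{\rm loc}$ is compact. By Lemma \ref{closed}, this closure lies in $\cV(E)$, and $\al(\cdot)$ is continuous on it. Since $\al(\cdot)$ is injective, it is a homeomorphism onto $\al(W)+\T_\eta$. Hence, for $j\le2k$, the function $\beta\mapsto\partial_x^jV^\beta(0)$ is continuous on this coset, and $W^{(j)}$ is uniformly almost periodic.

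Taking $W=V$ gives a stationary family of class $\cX^{2k}$ on $\al(V)+\T_\eta$. So \Gc{2k+2} holds by Theorem \ref{main}(a), and Proposition \ref{linear}(ii) identifies $u$. Now take $W=u(\cdot,t)$. By unique ergodicity, the Besicovitch distance between $\partial_x^ju(\cdot,t)$ and $\partial_x^ju(\cdot,t')$ equals the $L^2$ distance between the corresponding stationary families. Theorem \ref{main}(c) completes the proof.
\end{proof}

\end{document}
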